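\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\at}{\mathrm{at}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\newenvironment{pf}[1]{\par\medskip\noindent{\bf #1:}\ }{\hfill$\Box$\par\bigskip}
\newcommand{\step}[1]{\par\smallskip\noindent\emph{#1}\ }

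\title{$C_0$-semigroups on $L^p$ and bounded variation of the eigenvectors for one-dimensional hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask how rough the coefficients of a port-Hamiltonian system on an interval may be if the system is to be well posed on $L^p$. For $p\neq2$ and an arbitrary measurable Hamiltonian density, the system is quasi-contractive in some weighted $L^p$-norm if and only if its eigenvectors can be chosen of bounded variation and its boundary conditions pass the matrix test of Jacob, Morris and Zwart. On $L^1$, the mere existence of a $C_0$-semigroup forces bounded variation in the interior. This holds for all networks of strings and Timoshenko beams with measurable coefficients, and for all continuous systems with constant multiplicities. In particular, the periodic wave equation is well posed on $L^1$ exactly when its impedance has bounded variation.
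\end{abstract}

\section{Introduction and main results}

We study the port-Hamiltonian system
\begin{align}
\frac{\partial x}{\partial t}(\zeta,t)&=\Big(P_1\frac{\partial}{\partial\zeta}+P_0\Big)\big(\cH(\zeta)x(\zeta,t)\big),\qquad \zeta\in[0,1],\ t\ge0,\label{pde}\\
0&=W_1(\cH x)(1,t)+W_0(\cH x)(0,t).\label{bc}
\end{align}
Here $P_0,P_1,W_0,W_1\in\C^{n\times n}$, and $P_1$ is Hermitian and invertible. The density $\cH$ is positive definite a.e., and we only assume $\cH,\cH^{-1}\in L^\infty(0,1;\C^{n\times n})$. On $X_p:=L^p(0,1;\C^n)$, $1\le p<\infty$, let
\[
Av:=P_1v'+P_0v,\qquad D(A):=\{v\in W^{1,p}(0,1;\C^n)\mid W_1v(1)+W_0v(0)=0\}.
\]
Then \eqref{pde}--\eqref{bc} reads $\dot x=A\cH x$, with $D(A\cH)=\cH^{-1}D(A)$.

For dissipative systems on $X_2$ the regularity of $\cH$ is irrelevant. By \cite[Theorem 1.1]{JMZ}, $A\cH$ generates a contraction semigroup in the energy norm if and only if $\re P_0\le0$ and $v_1^*P_1v_1\le v_0^*P_1v_0$ whenever $W_1v_1+W_0v_0=0$. Even exponential stability has been characterized in this generality \cite{KW}. For general $p$ and general boundary conditions, Jacob, Morris and Zwart \cite[Theorem 1.5]{JMZ} reduced generation to a matrix test which does not depend on $p$. They assume that $P_1\cH$ has a continuously differentiable diagonalization. The purpose of this paper is to find out how much of that assumption is \emph{necessary}.

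We work with the matrix $\cH P_1=P_1^{-1}(P_1\cH)P_1$.

\begin{definition}
A \emph{BV eigenbasis} on a compact interval $J\subset[0,1]$ is a function $S:J\to\C^{n\times n}$ of bounded variation, with bounded inverse, such that $S^{-1}\cH P_1S$ is diagonal a.e.\ on $J$.

A \emph{pointwise norm} on $X_p$ is a norm $\big(\int_0^1N(\zeta,x(\zeta))^p\,d\zeta\big)^{1/p}$, where the norms $N(\zeta,\cdot)$ on $\C^n$ depend measurably on $\zeta$ and are uniformly equivalent to the Euclidean norm. A semigroup is \emph{quasi-contractive} if its norm at time $t$ is at most $e^{\omega t}$ for some $\omega\in\mathbb R$.
\end{definition}

No regularity of the eigenvalues is required. Let $E^+(\zeta)$ and $E^-(\zeta)$ be the spans of the eigenvectors of $\cH(\zeta)P_1$ with positive and with negative eigenvalues. In the notation of \cite{JMZ}, $E^\pm=\cH Z^\pm$. If there is a BV eigenbasis on $[0,1]$, these spaces have one-sided essential limits, and the test of \cite{JMZ} takes the form
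\begin{equation}\label{test}
W_1E^+(1-)\oplus W_0E^-(0+)=\C^n.
\end{equation}
Our first theorem holds for every density $\cH$.

\begin{theorem}\label{thm1}
\begin{enumerate}
\item Let $1\le p<\infty$, and suppose that there is a BV eigenbasis on $[0,1]$. Then the following are equivalent:
\begin{enumerate}
\item $A\cH$ generates a $C_0$-semigroup on $X_p$;
\item $A\cH$ generates a quasi-contractive semigroup for some pointwise norm on $X_p$;
\item condition \eqref{test} holds.
\end{enumerate}
\item Let $1\le p<\infty$ and $p\ne2$. Then $A\cH$ generates a quasi-contractive semigroup for some pointwise norm on $X_p$ if and only if there is a BV eigenbasis on $[0,1]$ and \eqref{test} holds.
\end{enumerate}
\end{theorem}

Proposition \ref{comm} below expresses the existence of a BV eigenbasis directly in terms of $\cH P_1$.

Part 2 does not exclude semigroups that are not quasi-contractive. Each variation of the eigenvectors scatters a passing wave, but the scattered waves might cancel each other. Example \ref{ex3} shows that this does happen when characteristic speeds cross. We prove that on $X_1$ it cannot happen in the following class.

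\begin{definition}\label{sep}
The system has \emph{separated speeds} if $P_1$ and $\cH$ are block diagonal with the same blocks (a single block is allowed), and each block of $\cH P_1$ is of one of two types.
\begin{enumerate}
\item[(i)] It has a.e.\ exactly one positive and one negative eigenvalue, of any multiplicities.
\item[(ii)] $[0,1]$ is a finite union of closed intervals, on each of which the block equals $\sum_{j=1}^m\lambda_j\Pi_j$ a.e., with eigenvalues $\lambda_1<\dots<\lambda_m$ and continuous eigenprojections $\Pi_j$.
\end{enumerate}
\end{definition}

This class contains all finite networks of transport equations, strings, transmission lines and Timoshenko beams with measurable coefficients. It also contains every continuous $\cH$ for which the eigenvalues of $\cH P_1$ have constant multiplicities. The blocks may be coupled arbitrarily through $P_0$, $W_0$ and $W_1$, and speeds in different blocks may cross. Our main result is the following converse to the generation theorem.

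\begin{theorem}\label{thm2}
Suppose that the system has separated speeds. If $A\cH$ generates a $C_0$-semigroup on $X_1$ for some choice of $P_0$, $W_0$ and $W_1$, then there is a BV eigenbasis on every compact subinterval of $(0,1)$.
\end{theorem}

\begin{corollary}\label{cor}
For a system with separated speeds the following are equivalent:
\begin{enumerate}
\item with the periodic boundary conditions $W_1=-W_0=I$, the operator $A\cH$ generates a $C_0$-semigroup on $X_1$;
\item the set of boundary conditions for which $A\cH$ generates a $C_0$-semigroup on $X_p$ is the same for all $1\le p<\infty$;
\item there is a BV eigenbasis on $[0,1]$.
\end{enumerate}
In this case the set in 2 is described by \eqref{test}.
\end{corollary}

The proofs are in Section 2, and Section 3 contains examples.

\begin{remark}
\begin{enumerate}
\item Sufficient conditions for generation are given in \cite{ZGMV,JMZ}, in \cite{JW} for the semi-axis, and in \cite{EKF} for Lipschitz continuous diagonalizing matrices. For the wave equation, Demanet and Peyr\'e \cite{DP} prove an $L^1$-estimate when the logarithm of the impedance has small variation. Beli, Ignat and Zuazua \cite{BIZ} study global dispersive estimates for coefficients of bounded variation. Part 1 of Theorem \ref{thm1} belongs to this line of work, and its proof uses weights of the kind familiar from Glimm's method and from \cite{BaCo}. Our main contribution is the necessity in Part 2 and in Theorem \ref{thm2}.
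\item Brenner \cite{Br} proved that a symmetric hyperbolic system with constant coefficients in several space variables is well posed on $L^p$, $p\neq2$, only if its matrices commute. Condition \eqref{commcond} below plays that role for variable coefficients in one variable. We derive it from Lax's entropy flux relation and a quantitative form of Harrison's observation \cite{Ha} that the centre of a nondegenerate cubic form is commutative.
\item Theorem \ref{thm2} is related to Baxter's theorem \cite{Ba} and its version for Krein systems \cite[Theorem 12.1]{De}, which deduce summability of a coefficient from summability of spectral data. Here the spectral data must first be shown to be measures, and the existence of wave fronts must be proved. Exterior powers and a Riemann--Hilbert factorization are then used as in the inverse scattering theory of Beals and Coifman \cite{BeCo}. We also use the ideas behind Wiener's lemma on atoms and the Krein--de Branges formula for the exponential type.
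\item Two questions are not settled here. For one fixed non-periodic boundary condition, we do not decide whether generation on $X_1$ forces bounded variation up to the two endpoints. For $1<p<\infty$, we do not characterize generation without quasi-contractivity in the absence of a BV eigenbasis.
\end{enumerate}
\end{remark}

\section{Proof of Theorems \ref{thm1} and \ref{thm2} and Corollary \ref{cor}}

The substitution $v=\cH x$ preserves the class of pointwise norms, and the term containing $P_0$ is a bounded perturbation. We may therefore replace $A\cH$ by
\[
\cA v:=Mv',\qquad M:=\cH P_1,\qquad D(\cA):=D(A).
\]
Put $B:=-M^{-1}$ and $q(v):=v^*P_1v$. Let $Q_\pm$ be the positive and negative spectral projections of $P_1$, and let $n_1$ be the rank of $Q_+$. Positive constants $c,C$ may change from line to line.

The matrix $M(\zeta)$ is self-adjoint for the scalar product given by $\cH(\zeta)^{-1}$. Hence its spectral projections, that is, the sums of its eigenprojections, are uniformly bounded. Its eigenspaces are $P_1$-orthogonal, and $\pm q(v)\ge c|v|^2$ on $E^\pm(\zeta)$.

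The equation $(s-\cA)v=f$ reads $v'+sBv=Bf$. Let $\Phi(s;\zeta,\xi)$ be the solution operator of $v'+sBv=0$ from $\xi$ to $\zeta$. We often omit $s$. It is entire in $s$, of exponential type at most $C|\zeta-\xi|$, and $\det\Phi=\exp(-s\int_\xi^\zeta\tr B)$. Since $P_1B=-\cH^{-1}$, solutions of the homogeneous equation satisfy
\begin{equation}\label{flux}
\frac{d}{d\zeta}q(v)=2(\re s)\,v^*\cH^{-1}v,\qquad\text{and}\qquad \Phi^\sharp P_1\Phi=P_1,
\end{equation}
where $X^\sharp(s):=X(-\bar s)^*$.

We begin with an intrinsic description of BV eigenbases.

\begin{proposition}\label{comm}
There is a BV eigenbasis on $[0,1]$ if and only if there are a set $\Omega\subset[0,1]$ of full measure and a bounded nondecreasing function $\phi$ such that
\begin{equation}\label{commcond}
\|\Pi\Pi'-\Pi'\Pi\|\le|\phi(\zeta)-\phi(\zeta')|
\end{equation}
for all $\zeta,\zeta'\in\Omega$ and all spectral projections $\Pi$ of $M(\zeta)$ and $\Pi'$ of $M(\zeta')$.
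\end{proposition}

\begin{pf}{Proof}
Given $S$, take for $\phi$ a multiple of its variation function.

For the converse, by compactness and symmetry it suffices to construct $S$ on a right neighbourhood of an arbitrary point $\zeta_0$. We may assume that $\phi$ is strictly increasing and that $\phi(\zeta_0)=\phi(\zeta_0+)$. In this proof, Lipschitz continuity refers to the metric $d(\zeta,\zeta')=|\phi(\zeta)-\phi(\zeta')|$, so it implies bounded variation.

By \eqref{commcond}, all limit points of spectral projections as $\zeta\downarrow\zeta_0$ commute. After a constant change of basis they are coordinate projections $D_\alpha$, $\alpha\subset\{1,\dots,n\}$. Thus for $\zeta\in\Omega$ slightly larger than $\zeta_0$, the eigenprojections are $\Pi_\alpha(\zeta)=D_\alpha+o(1)$, where $\alpha$ runs through a partition $\pi$ of $\{1,\dots,n\}$. Let $\Omega_\pi$ be the set of points with partition $\pi$. After shrinking the neighbourhood, each nonempty $\Omega_\pi$ accumulates at $\zeta_0$. Any two projections satisfy
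\[
(\Pi-\Pi')-(\Pi-\Pi')^3=\Pi(\Pi'\Pi-\Pi\Pi')+(\Pi\Pi'-\Pi'\Pi)\Pi'.
\]
Hence each $\Pi_\alpha$, $\alpha\in\pi$, is Lipschitz on $\Omega_\pi$.

We treat the finitely many partitions in turn. Suppose that $\Pi_\alpha=D_\alpha$ holds on $\Omega_{\pi'}$ for all partitions $\pi'$ treated so far, and let $\pi$ be the next one. On $\Omega_\pi$ the matrix $X:=\sum_{\alpha\in\pi}\Pi_\alpha D_\alpha-I$ is Lipschitz and tends to $0$ at $\zeta_0$. Let $Z_{ij}$ consist of $\zeta_0$ and of those treated sets $\Omega_{\pi'}$ for which $\pi'$ separates $i$ from $j$. If $\alpha'$ contains exactly one of $i,j$, then the $(i,j)$ entry of $\Pi_\alpha D_{\alpha'}-D_{\alpha'}\Pi_\alpha$ is $\pm(\Pi_\alpha)_{ij}$. So \eqref{commcond} gives $|X_{ij}(\zeta)|\le C\,d(\zeta,Z_{ij})$ on $\Omega_\pi$.

Therefore $X_{ij}$ has a Lipschitz extension to the whole neighbourhood which vanishes on $Z_{ij}$. Near $\zeta_0$ the matrix $I+X$ is boundedly invertible. It satisfies $\Pi_\alpha(I+X)=(I+X)D_\alpha$ on $\Omega_\pi$ and on all treated sets. Conjugating by $I+X$ preserves \eqref{commcond} up to a constant factor, and completes the induction step. The product of these conjugations is the required $S$.
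\end{pf}

\begin{pf}{Proof of Theorem \ref{thm1}, Part 1}
Take $S$ right-continuous on $[0,1)$ and continuous at $1$, and write $S^{-1}MS=\diag(\lambda_j)$. The function $q(Se_j)$ has bounded variation, is bounded away from $0$, and has the sign of $\lambda_j$. So it changes sign finitely often. After permuting columns on finitely many intervals, $\lambda_j>0$ exactly for $j\le n_1$. By counting dimensions, \eqref{test} says that no nonzero pair $(v_1,v_0)\in E^+(1-)\times E^-(0+)$ satisfies $W_1v_1+W_0v_0=0$. The implication (b)$\Rightarrow$(a) is trivial.

\step{(a)$\Rightarrow$(c).}
Suppose that $v_1=\sum_{j\le n_1}\alpha_jS(1)e_j$ and $v_0=\sum_{j>n_1}\alpha_jS(0)e_j$ form such a pair. For $s>0$ the function
\[
u_s(\zeta)=\zeta\sum_{j\le n_1}\alpha_je^{-s\int_\zeta^1\lambda_j^{-1}}S(1)e_j+(1-\zeta)\sum_{j>n_1}\alpha_je^{s\int_0^\zeta\lambda_j^{-1}}S(0)e_j
\]
lies in $D(\cA)$. As $s\to\infty$ we have $\|u_s\|_p\ge cs^{-1/p}$. Since $S$ is continuous at the endpoints, $\|(s-\cA)u_s\|_p=o(s^{1-1/p})$. This contradicts the Hille--Yosida estimate.

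\step{(c)$\Rightarrow$(b).}
Let $f^+(\zeta,v)$ and $f^-(\zeta,v)$ be the sums of $|(S(\zeta)^{-1}v)_j|^p$ over $j\le n_1$ and over $j>n_1$. We construct weights $w^\pm\ge\frac12$ of bounded variation such that $F:=w^+f^+-w^-f^-$ satisfies
\begin{align}
F(\zeta',v)-F(\zeta,v)&\ge-C(\zeta'-\zeta)|v|^p&&\text{for }\zeta<\zeta',\label{F1}\\
F(1,v_1)&\le F(0,v_0)&&\text{if }W_1v_1+W_0v_0=0.\label{F2}
\end{align}
Fix $\zeta_0\in[0,1]$. Let $\psi(\zeta)$ be the variation of $S^{-1}$ on $[\zeta_0,\zeta]$ if $\zeta\ge\zeta_0$, and minus its variation on $[\zeta,\zeta_0)$ if $\zeta<\zeta_0$. With constants $r,\ell\ge1$, put
\[
(w^+,w^-)=(r+\ell\psi,\,1-\ell\psi)\ \text{ for }\zeta\ge\zeta_0,\qquad (w^+,w^-)=(1+\ell\psi,\,r-\ell\psi)\ \text{ for }\zeta<\zeta_0.
\]
If $\zeta_0=1$, we use the second formula at $\zeta=1$ as well. At an interior point $\zeta_0$ the jump of $F(\cdot,v)$ is
\[
r\big(f^+(\zeta_0,v)+f^-(\zeta_0-,v)\big)-f^-(\zeta_0,v)-f^+(\zeta_0-,v).
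\]
The bracket vanishes only on $E^-(\zeta_0+)\cap E^+(\zeta_0-)=\{0\}$. So the jump is nonnegative for large $r$. In the same way, \eqref{test} gives \eqref{F2} for the weights attached to $0$ and $1$ when $r$ is large.

On either side of $\zeta_0$, as long as $|\ell\psi|\le\frac12$, we have for $\zeta<\zeta'$
\[
F(\zeta',v)-F(\zeta,v)\ge(c\ell-Cr)\big(\psi(\zeta')-\psi(\zeta)\big)|v|^p.
\]
We choose $\ell$ large and then a small neighbourhood of $\zeta_0$, so that $F(\cdot,v)$ is nondecreasing there. We arrange that the neighbourhood contains no endpoint other than $\zeta_0$. A smooth partition of unity now gives global weights satisfying \eqref{F1} and \eqref{F2}.

Define a pointwise norm by $N(\zeta,v)^p=\sum_jw_j|\lambda_j|^{-1}|(S^{-1}v)_j|^p$, where $w_j=w^+$ for $j\le n_1$ and $w_j=w^-$ otherwise. Let $p>1$. The real derivatives in $v$ satisfy $\partial_v(N^p)[My]=\partial_vF[y]$. For $v\in D(\cA)\cap C^1$, summing \eqref{F1} over fine partitions gives
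\[
\int_0^1\partial_v(N^p)(\zeta,v)[\cA v]\,d\zeta=\int_0^1\partial_vF(\zeta,v)[v']\,d\zeta\le F(1,v(1))-F(0,v(0))+C\|v\|_p^p\le C\|v\|_p^p.
\]
Thus $\|(s-\cA)v\|_N\ge(s-\omega)\|v\|_N$ for some $\omega$ and all $s>\omega$. The weights and $\omega$ can be chosen independently of $p\in[1,2]$, so the estimate holds for $p=1$ as well. It extends to $D(\cA)$ by density. In particular $s-\cA$ is injective. Hence $W_0+W_1\Phi(s;1,0)$ is invertible, and $s-\cA$ is onto. The Lumer--Phillips theorem gives (b).
\end{pf}

\begin{pf}{Proof of Theorem \ref{thm1}, Part 2}
By Part 1 and Proposition \ref{comm}, it suffices to deduce \eqref{commcond} from quasi-contractivity in a pointwise norm $N$. We regard $\C^n$ as $\mathbb R^{2n}$ and put $\eta:=N^p$.

\step{Step 1: a monotone flux.}
By convexity, $h^{-1}(\eta(\zeta,v)-\eta(\zeta,v-hy))$ increases to a limit $D\eta(\zeta,v;y)$ as $h\downarrow0$, and this limit is at most every forward difference quotient. Let $v$ be Lipschitz with compact support in $(0,1)$. Then $e^{h\cA}v=v+h\cA v+o(h)$, and quasi-contractivity gives
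\begin{equation}\label{diss}
\int_0^1D\eta(\zeta,v;Mv')\,d\zeta\le C\int_0^1|v|^p\,d\zeta.
\end{equation}
Let $\Omega\subset(0,1)$ be the set of Lebesgue points of $M$ and of $\zeta\mapsto\eta(\zeta,\cdot)$, the latter taking values in the continuous functions on the closed unit ball. For $a\in\Omega$ and a Lipschitz path $\gamma:[0,1]\to\C^n$, put $\cI_a(\gamma):=\int_0^1D\eta(a,\gamma;M(a)\gamma')$.

Let $a<b$ lie in $\Omega$. Let $\gamma$ lead from $0$ to $y$, and $\tilde\gamma$ from $y$ to $0$. Apply \eqref{diss} to the function which runs through $\gamma$ on $[a-\eps,a]$, equals $y$ on $[a,b]$, runs through $\tilde\gamma$ on $[b,b+\eps]$, and vanishes elsewhere. Rescale the two short intervals to $[0,1]$ and bound $D\eta$ from below by the difference quotient with step $h$. Letting first $\eps\to0$ and then $h\to0$, we get
\begin{equation}\label{paths}
\cI_a(\gamma)+\cI_b(\tilde\gamma)\le C(b-a)|y|^p.
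\end{equation}

A closed loop can be inserted into $\gamma$ arbitrarily often, so $\cI_a\le0$ on closed loops. On almost every translate of a given path, $\cI_a$ is the integral of the locally bounded one-form $\partial_v\eta(a,\cdot)\circ M(a)$. Reversing the orientation shows that this form has integral zero over almost every translate of every loop. Its mollifications are therefore exact. Hence there is a locally Lipschitz function $F_a$ with
\begin{equation}\label{entropy}
F_a(0)=0,\qquad \partial_xF_a=\partial_{M(a)x}\,\eta(a,\cdot)\quad\text{for all }x\in\C^n.
\end{equation}
For almost all $(y_0,y)$, the value of $\cI_a$ on the segment from $y_0$ to $y$ is $F_a(y)-F_a(y_0)$. Use such segments in \eqref{paths}, joined to the origin, and let $y_0\to0$. This gives $F_a(y)-F_b(y)\le C(b-a)|y|^p$. Consequently, on the unit ball $U$,
\begin{equation}\label{FBV}
\|F_a-F_b\|_{L^1(U)}\le\phi(b)-\phi(a),\qquad\text{where }\ \phi(a):=\int_UF_a+Ca.
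\end{equation}
The function $\phi$ is bounded and nondecreasing on $\Omega$. We extend it monotonically to $[0,1]$.

\step{Step 2: commutators.}
Consider the symmetric trilinear map $\cT_a(x,y,z):=\partial_x\partial_y\partial_zF_a$, with values in the dual of $C^3_c(U)$. Let $x,y$ be eigenvectors of $M(a)$ with eigenvalues $\lambda\ne\lambda'$. By \eqref{entropy}, $\partial_x\partial_yF_a$ equals both $\lambda\,\partial_x\partial_y\eta$ and $\lambda'\partial_x\partial_y\eta$, so it vanishes. Hence a spectral projection $\Pi$ of $M(a)$ can be moved from any argument of $\cT_a$ to any other. The same holds for $\cT_b$ and a spectral projection $\Pi'$ of $M(b)$.

By \eqref{FBV}, $\|\cT_a-\cT_b\|\le C(\phi(b)-\phi(a))$. Up to errors of this size, both $\cT_a(\Pi\Pi'x,y,z)$ and $\cT_a(\Pi'\Pi x,y,z)$ therefore equal $\cT_a(x,\Pi y,\Pi'z)$. So
\[
\|\cT_a((\Pi\Pi'-\Pi'\Pi)x,\cdot,\cdot)\|\le C(\phi(b)-\phi(a))\,|x|.
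\]
It remains to show that $\|\cT_a(x,\cdot,\cdot)\|\ge c|x|$ uniformly in $a$. Otherwise the Arzel\`a--Ascoli theorem gives the $p$-th power $\eta_\infty$ of a norm, an invertible matrix $M_\infty$ and a vector $x\ne0$ such that $\partial_{M_\infty x}\eta_\infty$ is affine on $U$. This function is odd and positively homogeneous of degree $p-1\ne1$, so it vanishes. Then $\eta_\infty(tM_\infty x)=\eta_\infty(0)=0$ for small $t$, which is impossible.
\end{pf}

For Theorem \ref{thm2} we need some notation. Let $\cM$ be the ring of Laplace transforms $f(s)=\int e^{-st}d\mu(t)$, absolutely convergent for large $\re s$, of measures on $\mathbb R$ whose support is bounded below. We identify $f$ with $\mu$, and so speak of its support, its atoms and its total variation $\|f\|$. Taking the atomic part, $f\mapsto f_\at$, is a ring homomorphism.

Let $\cM_+$ be the subring of elements supported in $[0,\infty)$. For $f\in\cM_+$, the limit $f(\infty)$ along the real axis is the atom at $0$. By the Neumann series, a square matrix $X$ over $\cM_+$ is invertible over $\cM_+$ if and only if $X(\infty)$ is invertible. We use two further facts about $f\in\cM$.
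\begin{enumerate}
\item[(M1)] If $\limsup_{s\to+\infty}s^{-1}\log|f(s)|\le-t_0$, then $\supp f\subset[t_0,\infty)$.
\item[(M2)] If $|f(s)|\ge ce^{-C\re s}$ on a right half-plane, then $f$ has an atom at $\min\supp f$, and so $1/f\in\cM$.
\end{enumerate}
The first is the usual consequence of the Phragm\'en--Lindel\"of and Paley--Wiener theorems. For the second, multiply $f$ by a constant and an exponential so that $|f|\le1$ on a closed half-plane. There $-\log|f|$ is nonnegative, harmonic, and bounded on the boundary line. By the Herglotz representation it equals $t_0\re s+O(1)$ for some $t_0$. By (M1), $e^{t_0s}f$ lies in $\cM_+$, and its value at $\infty$ is nonzero.

The next proposition makes no structural assumption on $\cH$.

\begin{proposition}\label{meas}
If $\cA$ generates a $C_0$-semigroup on $X_1$, then for all $\zeta,\xi\in(0,1)$ the matrix $\Phi(\zeta,\xi)$ is a finite measure supported in $\{|t|\le C|\zeta-\xi|\}$.
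\end{proposition}

\begin{pf}{Proof}
Choose $\omega>0$ with $\|e^{t\cA}\|\le Ce^{\omega t/2}$, and write $s=\sigma+i\theta$. For $\sigma>\omega/2$, let $G(s;\cdot,\xi)$ be the matrix solution of $v'+sBv=0$ off $\xi$ which satisfies the boundary conditions and has the jump $G(\xi+,\xi)-G(\xi-,\xi)=I$. It is holomorphic in $s$, and $(s-\cA)^{-1}$ has the kernel $G(s;\zeta,\xi)B(\xi)$. In Steps 1--3 we fix $\xi\in(0,1)$ and write $G(s):=G(s;\cdot,\xi)$. Constants may depend on $\xi$.

\step{Step 1: Green's function is a measure in time.}
Let $f_j:=j1_{[\xi,\xi+1/j]}B^{-1}$. Then $(s-\cA)^{-1}f_j\to G(s)$ boundedly and pointwise off $\xi$. The resolvent estimate and the resolvent identity give, for $\re s,\re s'\ge\omega$ and $e\in\C^n$,
\begin{equation}\label{harnack}
\|G(s)\|_1\le C/\sigma,\qquad \|G(s')e\|_1\le(1+C|s-s'|)\,\|G(s)e\|_1.
\end{equation}
The functions $u_j(\cdot,t):=e^{-\omega t}e^{t\cA}f_j$ are bounded in $L^1((0,1)\times(0,\infty))$. By Fatou's lemma, $k(\zeta):=\liminf_j\int_0^\infty|u_j(\zeta,t)|\,dt$ is integrable. Moreover, the integrals $\int_{t_1}^{t_2}u_j(\cdot,t)\,dt$ are uniformly bounded in the graph norm, hence in $L^\infty$. Note that $t\mapsto e^{-r|t-t'|}$ is an average of indicator functions of intervals. Taking weak-$*$ limits, we obtain for a.e.\ $\zeta$ a matrix measure $\nu_\zeta$ on $[0,\infty)$ such that
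\begin{equation}\label{nu}
G(s;\zeta,\xi)=\int e^{-(s-\omega)t}d\nu_\zeta(t),\qquad\|\nu_\zeta\|\le k(\zeta),\qquad\Big|\int e^{-r|t-t'|}d\nu_\zeta(t)\Big|\le C
\end{equation}
for all $\sigma\ge\omega$, $r>0$ and $t'\ge0$.

\step{Step 2: a lower bound.}
We claim that
\begin{equation}\label{lower}
\|G(s)e\|_1\ge c|e|/\sigma\qquad(\sigma\ge\omega).
\end{equation}
By \eqref{harnack} it suffices to treat $\sigma=\omega$. If the claim fails, there are a unit vector $e$ and numbers $\theta_j$ with $\|G(\omega+i\theta_j)e\|_1\to0$. By \eqref{harnack}, $\|G(\omega+i\theta_j+i\theta)e\|_1\to0$ boundedly for each $\theta$. Let $p_r(\theta)=r/(\pi(r^2+\theta^2))$ be the Poisson kernel. Then
\[
\sup_{t_0}\Big|\int e^{-r|t-t_0|}e^{-i\theta_jt}d\nu_\zeta(t)e\Big|\le\int p_r(\theta)\,|G(\omega+i\theta_j+i\theta;\zeta,\xi)e|\,d\theta.
\]
By Fatou's lemma, for a.e.\ $\zeta$ and all $r\in\mathbb N$ the right side has lower limit $0$ as $j\to\infty$. If $\nu_\zeta e$ had an atom, then for large $r$ the left side would be bounded below independently of $j$. So $\nu_\zeta e$ has no atoms for a.e.\ $\zeta$.

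Put $v(s;\cdot):=G(s)e$. For these $\zeta$, as $r\to\infty$,
\[
m_r(\zeta):=\int p_r(\theta)|v(\omega+i\theta;\zeta)|^2d\theta=\iint e^{-r|t-t'|}\langle d\nu_\zeta(t)e,d\nu_\zeta(t')e\rangle\longrightarrow0,
\]
and $m_r(\zeta)\le Ck(\zeta)$ by \eqref{nu}. Fix two such points $a<\xi<b$. By \eqref{flux},
\begin{equation}\label{harm}
h(s):=q(v(\xi-))-q(v(\xi+))=2\sigma\int_a^bv^*\cH^{-1}v\,d\zeta+q(v(a))-q(v(b)).
\end{equation}
The function $h=-q(e)-2\re\big(e^*P_1v(\xi-)\big)$ is harmonic. By \eqref{nu} and \eqref{harm} it is bounded below for $\sigma\ge\omega$.

For large real $s$, the size of $v$ changes by a bounded factor on the intervals of length $1/s$ on either side of $\xi$. So $|v(\xi\pm)|\le Cs\|v\|_1\le C$, and $h$ is bounded on $[\omega,\infty)$. Also $|v(\xi+)|+|v(\xi-)|\ge1$, while $v(a),v(b)\to0$ as $s\to+\infty$. Thus \eqref{harm} gives $\liminf_{s\to+\infty}h(s)>0$.

On the other hand, the Herglotz representation of $h$ has no linear term. So $h$ is the Poisson integral of its values on $\sigma=\omega$, and
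\[
h(\omega+r)\le C\Big(\int_a^bm_r\,d\zeta+m_r(a)+m_r(b)\Big)\longrightarrow0
\]
by dominated convergence. This contradiction proves \eqref{lower}.

\step{Step 3: $\Phi$ is bounded on vertical lines.}
Let $v=G(s)e$ and $J=[\xi/2,(1+\xi)/2]$. Let $\chi$ be smooth, equal to $1$ outside $J$ and to $0$ near $\xi$. Then $\chi v\in D(\cA)$ and $(s-\cA)(\chi v)=-\chi'Mv$, so $\|\chi v\|_1\le C|e|/\sigma^2$. By \eqref{lower}, $\int_J|v|\ge c|e|/\sigma$ for large $\sigma$. By \eqref{harnack}, there are points $a$ to the left and $b$ to the right of $J$, depending on $s$ and $e$, with $|v(a)|+|v(b)|\le C|e|/\sigma$.

Given $\sigma$, take $\zeta_-<\xi<\zeta_+$ in $J$ such that \eqref{nu} holds at $\zeta_\pm$ with $k(\zeta_\pm)<\infty$, and $\int_{\zeta_-}^{\zeta_+}k\le\sigma^{-2}$. Then \eqref{flux} and the Cauchy--Schwarz inequality give, for large $\sigma$,
\[
q(v(\zeta_-))-q(v(\zeta_+))\ge c\sigma\int_{J\setminus[\zeta_-,\zeta_+]}|v|^2-C\sigma^{-2}|e|^2\ge(c\sigma^{-1}-C\sigma^{-2})|e|^2.
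\]
Fix $\sigma$ so large that the last factor is positive. Put $\mathfrak q(z_-,z_+):=q(z_-)-q(z_+)$ and $g(e):=(v(\zeta_-),v(\zeta_+))$. Uniformly on the line $\re s=\sigma$ we then have $\mathfrak q(g(e))\ge c|e|^2$ and $|g(e)|\le C|e|$.

Given $z=(z_-,z_+)\in\C^{2n}$, choose $e=\Phi(\xi,\zeta_+)z_+-\Phi(\xi,\zeta_-)z_-$. Then $z-g(e)$ is the pair of end values of a solution without jump, so $\mathfrak q(z-g(e))\le0$ by \eqref{flux}. Hence $c|e|^2\le C|z|^2+C|z||e|$, that is, $|e|\le C|z|$. Thus $\Phi(\xi,\zeta_\pm)$ is bounded on this line. By the Phragm\'en--Lindel\"of theorem,
\begin{equation}\label{bounded}
|\Phi(s;\xi,\zeta)|\le C_{\xi,\zeta}\,e^{C|\zeta-\xi||\re s|}\qquad(s\in\C)
\end{equation}
for a.e.\ $\zeta$ near $\xi$. By Cramer's rule and the cocycle property, boundedness of $\Phi(\xi,\zeta)$ on the imaginary axis is an equivalence relation between points. Each point is equivalent to almost every nearby point, so the classes are open. Therefore \eqref{bounded} holds for all $\xi,\zeta\in(0,1)$.

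\step{Step 4: $\Phi$ is a measure.}
Fix $0<a<b<1$ and put $Y(\zeta):=G(\zeta,a)Q_-+G(\zeta,b)Q_+$. By Step 1, $Y(\zeta)$ is a matrix over $\cM$ for a.e.\ $\zeta$. Let $v=Yz$ with $z\in\C^n$. By \eqref{harnack}, $|v|\le C|z|/\sigma$ somewhere to the left of $a$ and somewhere to the right of $b$. So \eqref{flux} gives
\[
q\big(v(a+)-Q_-z\big)\ge-C\sigma^{-2}|z|^2,\qquad q\big(v(b-)+Q_+z\big)\le C\sigma^{-2}|z|^2.
\]
The form $\pm q$ is positive definite on $\ran Q_\pm$. For large $\sigma$ it follows that $|z|\le C(|v(a+)|+|v(b-)|)$. By \eqref{bounded}, $|z|\le C_\zeta e^{C\sigma}|Y(\zeta)z|$ for $a<\zeta<b$. Applying (M2) to $\det Y(\zeta)$, we see that $Y(\zeta)$ is invertible over $\cM$ for a.e.\ such $\zeta$. Hence $\Phi(\zeta,\zeta')=Y(\zeta)Y(\zeta')^{-1}$ is a matrix over $\cM$ for all $\zeta,\zeta'$ in a subset of $(a,b)$ of full measure.

For an arbitrary $\xi$ and $\zeta'<\xi<\zeta$ we have
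\[
\Phi(\zeta,\xi)=G(\zeta,\xi)-\Phi(\zeta,\zeta')G(\zeta',\xi).
\]
So $\Phi(\zeta,\xi)$ and its inverse are matrices over $\cM$ for every $\xi$ and a.e.\ $\zeta>\xi$. By the cocycle property this holds for all pairs. The support property follows from \eqref{bounded} and the Paley--Wiener--Schwartz theorem.
\end{pf}

Next we recover the eigenvectors from these measures. Let $\beta_1\le\dots\le\beta_n$ be the eigenvalues of $B$, and let $\Lambda^k$ denote the $k$-th exterior power. If $\xi<\zeta$ and $\Phi(\zeta,\xi)$ is a measure, then
\begin{equation}\label{supp}
\begin{aligned}
\min\supp\Lambda^k\Phi(\zeta,\xi)&\ge\int_\xi^\zeta(\beta_1+\dots+\beta_k),\\
\min\supp\Lambda^k\Phi(\xi,\zeta)&\ge-\int_\xi^\zeta(\beta_{n-k+1}+\dots+\beta_n).
\end{aligned}
\end{equation}
To see this, replace $\cH$ by its averages $\tilde\cH$ over a fine partition, with corresponding $\tilde B$ and $\tilde\beta_j$. On each subinterval apply Gronwall's inequality in the norm induced by $\tilde\cH^{-1}$. For $s>0$ this gives
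\[
|\Lambda^k\Phi(s;\zeta,\xi)|\le C_{\tilde\cH}\exp\Big(-s\int_\xi^\zeta(\tilde\beta_1+\dots+\tilde\beta_k)+Cs\|B-\tilde B\|_{L^1}\Big),
\]
with $C$ independent of the partition. Now use (M1) and refine the partition. The second bound is proved in the same way.

Consider an interval $[a,b]$ on which the multiplicities are constant. This means that there is a set $\cD\subset\{1,\dots,n\}$ containing $n$ such that, a.e., $\beta_k<\beta_{k+1}$ holds exactly for $k\in\cD\setminus\{n\}$. Block matrices refer to the blocks ending at the elements of $\cD$. Let $D_k$ be the projection onto the first $k$ coordinates, and put
\[
\tau_j(\zeta):=\int_a^\zeta\beta_j,\qquad\Delta:=\diag(\tau_j),\qquad\kappa_k:=\text{the atom of $\Lambda^k\Phi(b,a)$ at }\tau_1(b)+\dots+\tau_k(b).
\]

\begin{proposition}\label{inverse}
Suppose that the multiplicities are constant on $[a,b]$, and that $\Phi(\zeta,\xi)$ is a compactly supported measure for all $\zeta,\xi\in[a,b]$.
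\begin{enumerate}
\item If $\kappa_k\ne0$ for all $k\in\cD$, then $\Phi(b,a)=Ke^{-s\Delta(b)}L^{-1}$ with $K,L$ invertible over $\cM_+$. In this case
\begin{equation}\label{front}
\kappa_k\,\Lambda^k(P_1^{-1})\,\kappa_k^*\ne0\qquad(k\in\cD)
\end{equation}
holds if and only if the leading principal minors of $(L(\infty)^*P_1L(\infty))^{-1}$ of the orders $k\in\cD$ are nonzero.
\item If \eqref{front} holds, then on some interval $[a,a']$, $a'>a$, there is a BV eigenbasis $S$ with $S^{-1}BS=\diag(\beta_j)$.
\end{enumerate}
\end{proposition}

\begin{pf}{Proof}
\emph{Part 1.} Write $\tau_j$ for $\tau_j(b)$. Row and column operations that are invertible over $\cM_+$ preserve both the first bound in \eqref{supp} and the condition $\kappa_k\ne0$. Suppose that they have reduced $\Phi(b,a)$ to $\diag(e^{-s\tau_1},\dots,e^{-s\tau_d},X)$, where $d\in\cD\cup\{0\}$. Let $k$ be the next element of $\cD$.

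The minors of order $d+1$ show that $e^{s\tau_k}X$ is a matrix over $\cM_+$. A minor of order $k$ with an atom at $\tau_1+\dots+\tau_k$ must contain the first $d$ rows and columns, since $\tau_j<\tau_k$ for $j\le d$. So $e^{s\tau_k}X$ has a square submatrix of size $k-d$ which is invertible over $\cM_+$. Gaussian elimination with this pivot continues the reduction. This proves the factorization. It gives $\kappa_k=\Lambda^k(K(\infty)D_kL(\infty)^{-1})$, and the stated equivalence follows.

\step{Part 2, Step 1: a factorization at intermediate points.}
By the condition on the minors, there is a constant block lower unitriangular matrix $U$ such that $V:=U^*L(\infty)^*P_1L(\infty)U$ is block diagonal. The matrix $e^{-s\Delta(b)}Ue^{s\Delta(b)}$ is invertible over $\cM_+$. So we may replace $L$ by $LU$, and assume $L(\infty)^*P_1L(\infty)=V$.

Let $y_1(\zeta),\dots,y_n(\zeta)$ be the columns of $\Phi(\zeta,a)L$. Then $y_j(a)$ is supported in $[0,\infty)$ and $y_j(b)$ in $[\tau_j(b),\infty)$. Apply \eqref{supp} forwards from $a$ and backwards from $b$. At the point $\zeta$ this gives
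\[
\min\supp(y_1\wedge\dots\wedge y_j)\ge\sum_{i\le j}\tau_i(\zeta),\qquad\min\supp(y_j\wedge\dots\wedge y_n)\ge\sum_{i\ge j}\tau_i(\zeta).
\]
Contract the first product with a linear functional $\ell$ on $\C^n$, and take the exterior product with the second. The result is
\[
\pm\ell(y_j)\det(y_1,\dots,y_n)=\pm\ell(y_j)\,e^{-s\tr\Delta(\zeta)}\det L.
\]
As $\det L$ is invertible in $\cM_+$, the column $y_j(\zeta)$ is supported in $[\tau_j(\zeta),\infty)$. In other words,
\[
\Psi(\zeta):=\Phi(\zeta,a)\,L\,e^{s\Delta(\zeta)}
\]
is a matrix over $\cM_+$.

Now replace the measure $L$ by its restriction to $[0,\delta]$. The discarded part contributes to $\Psi(\zeta)$ only at times $t\ge\delta-C(\zeta-a)$. So the new $\Psi(\zeta)$ is still a matrix over $\cM_+$ for $\zeta$ in some interval $[a,a']$. Since $\|L-L(\infty)\|\to0$ as $\delta\to0$, we can arrange that
\[
L^\sharp P_1L=V(I-R),\qquad\sum_{i,j}\|R_{ij}\|\le\tfrac14.
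\]
We can also arrange that $\det\Psi=\det L$ has an inverse in $\cM_+$ of finite total variation.

Put $S(\zeta):=\Psi(\infty;\zeta)$ and $\Theta:=\Psi^{-1}S$. Then $\Theta-I$ is a finite measure on $(0,\infty)$. By \eqref{flux}, and since $V$ commutes with $\Delta$,
\[
(I-R_\zeta)\Theta=V^{-1}\Psi^\sharp P_1S,\qquad\text{where }\ R_\zeta:=e^{-s\Delta(\zeta)}Re^{s\Delta(\zeta)}.
\]
The right side is supported in $(-\infty,0]$. If $[\,\cdot\,]_+$ denotes the restriction of a measure to $(0,\infty)$, we conclude that $\Theta=I+[R_\zeta\Theta]_+$.

\step{Part 2, Step 2: the variation.}
This equation is solved by its Neumann series. The $(i_k,i_0)$ entry of the $k$-th term is
\[
\sum_{i_1,\dots,i_{k-1}}\int e^{-su_k}\prod_{l=1}^k1_{\{u_l>0\}}\,dR_{i_li_{l-1}}(t_l),\qquad u_l:=t_1+\dots+t_l+\tau_{i_l}(\zeta)-\tau_{i_0}(\zeta).
\]
Each $u_l$ is monotone in $\zeta$. For real $s\ge0$ the integrand is therefore bounded by $1$, and its variation in $\zeta$ is at most $k+1$. Hence $|\Theta(s;\zeta)-I|\le\frac13$, and $\Theta(s;\cdot)$ has variation at most $\sum_k(k+1)4^{-k}$, uniformly in $s\ge0$.

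At $s=0$ we have $\Phi=I$, so $S(\zeta)=L(0)\Theta(0;\zeta)$. Thus $S$ has bounded variation and a bounded inverse. It follows that $\Psi(s;\cdot)=S\,\Theta(s;\cdot)^{-1}$ has bounded variation uniformly in $s\ge0$. But $\partial_\zeta\Psi=s(\Psi\diag(\beta_j)-B\Psi)$, and so
\[
\int_a^{a'}|\Psi(s;\zeta)\diag(\beta_j)-B\Psi(s;\zeta)|\,d\zeta\le C/s.
\]
Letting $s\to\infty$ gives $S\diag(\beta_j)=BS$ a.e.
\end{pf}

\begin{pf}{Proof of Theorem \ref{thm2}}
By Proposition \ref{meas}, all $\Phi(\zeta,\xi)$ with $\zeta,\xi\in(0,1)$ are compactly supported measures. This is all we use. Since $\Phi$ is block diagonal, we may treat each block of Definition \ref{sep} separately. By compactness, it suffices to find a BV eigenbasis on a right and a left neighbourhood of each interior point. The reflection $\zeta\mapsto1-\zeta$, $P_1\mapsto-P_1$ exchanges the two sides.

\medskip\noindent{\bf Blocks of type (i).}
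Here $\cD=\{n_1,n\}$ and $\beta_1<0<\beta_n$. Let $0<a<b<1$. Condition \eqref{front} is trivial for $k=n$, and we verify it for $k=n_1$.

Let $\re s\ge0$ and $\zeta\ge a$. By \eqref{flux}, $q(\Phi(\zeta,a)z)\ge c|z|^2$ for $z\in\ran Q_+$. So the endomorphism $X(\zeta):=Q_+\Phi(\zeta,a)|_{\ran Q_+}$ of $\ran Q_+$ has a uniformly bounded inverse, and $\Gamma:=\Phi(\zeta,a)X^{-1}$ is uniformly bounded. Moreover, $Q_+\Gamma=I$ and
\[
\partial_\zeta\log\det X=-s\tr(Q_+B\Gamma).
\]
Let $\zeta>a$ be a Lebesgue point of $B$. For each $r>0$ we have $\Phi(s;\zeta-r/s,\zeta)\to e^{rB(\zeta)}$ as $s\to+\infty$. So every limit point $\Gamma_\infty$ of $\Gamma(s;\zeta)$ satisfies $q(e^{rB(\zeta)}\Gamma_\infty z)\ge0$ for all $r>0$ and all $z$. This forces $\ran\Gamma_\infty\subset E^+(\zeta)$, where $B(\zeta)$ acts as $\beta_1(\zeta)$. By dominated convergence,
\[
s^{-1}\log|\det X(s;b)|\longrightarrow-n_1\tau_1(b).
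\]
By (M2), $\det X(b)$ has an atom at the minimum of its support, and this minimum must be $n_1\tau_1(b)$. Hence $\kappa_{n_1}\ne0$, and Part 1 of Proposition \ref{inverse} applies.

Let $z\in\ker D_{n_1}$ and $y=\Phi(\cdot,a)Lz$. As $s\to+\infty$ we have $y(b)\to0$ and $y(a)\to L(\infty)z$. By \eqref{flux}, $q(y(a))\le q(y(b))-c|y(a)|^2$ for large $s$. So the lower right block of $L(\infty)^*P_1L(\infty)$ is negative definite. By Jacobi's identity, the complementary minor of the inverse matrix is nonzero. This proves \eqref{front}, and Part 2 of Proposition \ref{inverse} finishes this case.

\medskip\noindent{\bf Blocks of type (ii).}
Let $J\subset(0,1)$ be a compact interval on which the eigenprojections are continuous. Their ranks, and the sign of $q$ on their ranges, are constant on $J$. So the multiplicities are constant, and we relabel the projections so that $B=\sum_{j\in\cD}\beta_j\Pi_j$. We show that they have bounded variation on $J$.

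\step{Step 1.}
If the $\Pi_j$ have bounded variation on $[\xi,\zeta]$, then
\begin{equation}\label{optics}
\Phi(\zeta,\xi)_\at=\sum_{j\in\cD}e^{-s\int_\xi^\zeta\beta_j}\,\Pi_j(\zeta)C_j
\end{equation}
with matrices $C_j$ independent of $s$. Indeed, let $\tau_j=\int_\xi^{\,\cdot}\beta_j$. The functions $Y_j:=e^{s\tau_j}\Pi_j\Phi(\cdot,\xi)$ satisfy $dY_j=\sum_{l\in\cD}e^{s(\tau_j-\tau_l)}\,d\Pi_j\,Y_l$. The measures $d\Pi_j$ have no atoms, and the Picard series converges in total variation. Consider a term in which the index changes. It is the image of a product of atomless measures, restricted to a simplex, under a function which is strictly monotone in one variable. So it has no atoms. The other terms are independent of $s$, and \eqref{optics} follows.

\step{Step 2.}
If the $\Pi_j$ have bounded variation on all compact subintervals of $(a,b]\subset J$, then they have bounded variation on $[a,b]$.

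To prove this, write $\Phi(b,a)_\at=\Phi(b,\zeta)_\at\Phi(\zeta,a)_\at$ and let $\zeta\downarrow a$. The support of the last factor shrinks to $0$. By \eqref{optics}, $\Pi_j(b)\Phi(b,a)_\at$ is therefore concentrated at $\int_a^b\beta_j$. So $\Phi(b,a)_\at=S_0e^{-s\Delta(b)}U$, where $U$ is constant and the columns of $S_0$ are bases of the spaces $\ran\Pi_j(b)$, in order. The matrix $S_0^*P_1S_0$ is block diagonal. Taking atomic parts in \eqref{flux} gives $UP_1^{-1}U^*=(S_0^*P_1S_0)^{-1}$. Since $\kappa_k=\Lambda^k(S_0D_kU)$, we obtain
\begin{equation}\label{check}
\kappa_k\Lambda^k(P_1^{-1})\kappa_k^*=\Lambda^k\big(S_0D_k(S_0^*P_1S_0)^{-1}D_kS_0^*\big)\ne0\qquad(k\in\cD).
\end{equation}
Proposition \ref{inverse} now proves the assertion.

\step{Step 3.}
Let $\Sigma$ be the closed set of points of $J$ near which the $\Pi_j$ do not all have bounded variation. Suppose that $\Sigma\ne\emptyset$. We use Baire's theorem to find a point of $\Sigma$ near which $\Phi$ is close to a system of pure delays.

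Put $\mu_\zeta:=\Phi(\zeta,\frac12)$. These measures have a common compact support, and their transforms are continuous in $\zeta$. So $\|\mu_\zeta\|$ is lower semicontinuous, and it is bounded on a nonempty relatively open set $\Sigma'\subset\Sigma$. By Cramer's rule, $\|\Phi(\zeta,\zeta')\|\le C$ on $\Sigma'\times\Sigma'$. On $\Sigma'$ the map $\zeta\mapsto\mu_\zeta$ is weak-$*$ continuous. Hence the functions $\zeta\mapsto|\mu_\zeta e_i|(O)$ are lower semicontinuous there, where $O$ runs through the open intervals with rational endpoints and variations refer to the Euclidean norm. These countably many functions on $\Sigma'$ have a common point of continuity $a$. In the rest of this step, $\zeta\to a$ within $\Sigma'$.

Let $w\ne0$ be an atom of some $\mu_ae_i$, located at $t_0$. We have $\mu_\zeta e_i=\Phi(\zeta,a)\mu_ae_i$, and $\Phi(\zeta,a)$ is bounded with support shrinking to $0$. On a small interval $O\ni t_0$, the measure $\mu_\zeta e_i$ is therefore a translate of $\Phi(\zeta,a)w$, up to an error which is small with the length of $O$. By the choice of $a$,
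\[
\limsup\|\Phi(\zeta,a)w\|\le|w|.
\]
The total mass of $\Phi(\zeta,a)w$ is $\Phi(0;\zeta,a)w=w$. If $g\,d\rho$, with $|g|=1$ and $\rho\ge0$, is its polar decomposition, then $\int\big|g-w/|w|\big|^2d\rho=2(\|\rho\|-|w|)\to0$. Thus $\Phi(\zeta,a)w$ is $w$ times a probability measure, up to $o(1)$ in total variation.

The atoms of the columns of $\mu_a$ span $\C^n$, because $\det(\mu_a)_\at\ne0$. So there is a basis of unit vectors $w_1,\dots,w_n$ with $\Phi(\zeta,a)w_i=\rho_iw_i+o(1)$ for probability measures $\rho_i=\rho_i(\zeta)$. Since $\det\Phi(\zeta,a)$ is a unit point mass, $\rho_1*\dots*\rho_n$ has an atom of mass $1-o(1)$. Then so does each factor. Hence there are numbers $t_i(\zeta)$, with $t_i(a)=0$, such that
\begin{equation}\label{delay0}
\|\Phi(\zeta,a)w_i-e^{-st_i(\zeta)}w_i\|\to0.
\end{equation}

\step{Step 4.}
We show that the $\Pi_j$ have bounded variation on a right neighbourhood of $a$ in $J$. By symmetry, this contradicts $a\in\Sigma$. By Step 2 we may assume that $\Sigma$ accumulates at $a$ from the right.

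Let $\eps>0$ be small. By \eqref{delay0}, we can choose $b\in\Sigma$, $b>a$, so that the $\Pi_j$ oscillate by at most $\eps$ on $[a,b]$ and
\begin{equation}\label{delay}
\|\Phi(\zeta',\zeta)w_i-e^{-s(t_i(\zeta')-t_i(\zeta))}w_i\|\le\eps\qquad(\zeta,\zeta'\in\Sigma\cap[a,b]).
\end{equation}
By the support property, $t_i$ is Lipschitz on $\Sigma\cap[a,b]$. Extend it affinely across the gaps of this set.

On the closure $[\zeta,\zeta']$ of a gap, the $\Pi_j$ have bounded variation by Step 2 and its reflection. Comparing \eqref{optics} with \eqref{delay}, we find $j\in\cD$ such that $t_i(\zeta')-t_i(\zeta)=\int_\zeta^{\zeta'}\beta_j$ and $w_i$ lies within $\eps$ of $\ran\Pi_j(\zeta')$.

Almost every $\zeta\in\Sigma\cap[a,b]$ is a Lebesgue point of $B$, a point of differentiability of $t_i$, and an accumulation point of $\Sigma$. At such a point take $s=i\theta/(\zeta'-\zeta)$ in \eqref{delay} and let $\zeta'\to\zeta$. This gives
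\[
|e^{-i\theta(B(\zeta)-t_i'(\zeta))}w_i-w_i|\le\eps\qquad(\theta\in\mathbb R).
\]
Averaging over $\theta$, we find $j\in\cD$ such that $t_i'(\zeta)=\beta_j(\zeta)$ and $|\Pi_j(\zeta)w_i-w_i|\le\eps$.

In both cases $w_i$ lies within $C\eps$ of $\ran\Pi_j(a)$, and this determines $j=j(i)$. Integration gives $t_i(b)=\int_a^b\beta_{j(i)}$. As $\eps$ is arbitrary, $w_i\in\ran\Pi_{j(i)}(a)$. Let $S_0$ have the columns $w_i$, suitably ordered. Then $\|\Phi(b,a)-S_0e^{-s\Delta(b)}S_0^{-1}\|\le C\eps$, so $\kappa_k=\Lambda^k(S_0D_kS_0^{-1})+O(\eps)$. By the computation \eqref{check}, condition \eqref{front} holds for small $\eps$. Proposition \ref{inverse} gives the required bounded variation.

Thus $\Sigma=\emptyset$. Near any point $a\in J$, a BV eigenbasis is obtained by applying $\sum_{j\in\cD}\Pi_j(\zeta)\Pi_j(a)$ to bases of the spaces $\ran\Pi_j(a)$.
\end{pf}

\begin{pf}{Proof of Corollary \ref{cor}}
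Part 1 of Theorem \ref{thm1} gives 3$\Rightarrow$2 and the last assertion. With periodic boundary conditions, $\cA$ generates a semigroup on $X_2$ by \cite[Theorem 1.1]{JMZ}, so 2$\Rightarrow$1.

Assume 1. Translation by $\frac12$ modulo $1$ preserves both the periodic problem and Definition \ref{sep}, and it moves the endpoints to an interior point. Applying Theorem \ref{thm2} to $\cH$ and to its translate gives 3.
\end{pf}

\section{Examples}

The first two examples make the conditions explicit. The third shows that the hypothesis of Theorem \ref{thm2} cannot be omitted.

\begin{example}\label{ex1}
Let $\rho$ and $T$ be measurable, bounded and bounded away from zero. In the variables $x=(\rho w_t,w_\zeta)$, the wave equation $\rho w_{tt}=(Tw_\zeta)_\zeta$ has the form \eqref{pde} with
\[
P_1=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad P_0=0,\qquad\cH=\begin{bmatrix}1/\rho&0\\0&T\end{bmatrix}.
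\]
The eigenvalues of $\cH P_1$ are $\pm\sqrt{T/\rho}$, so this is a block of type (i). The eigenvectors are $(1,\pm Z)$, where $Z=\sqrt{\rho T}$ is the impedance. For periodic boundary conditions the following are therefore equivalent:
\begin{itemize}
\item $A\cH$ generates a $C_0$-semigroup on $X_1$;
\item for some $p\ne2$, it generates a semigroup on $X_p$ which is quasi-contractive in a pointwise norm;
\item $Z$ agrees a.e.\ with a function of bounded variation.
\end{itemize}
If they hold, then general boundary conditions give a $C_0$-semigroup on $X_p$ exactly when
\[
W_1\begin{bmatrix}1\\Z(1-)\end{bmatrix}\quad\text{and}\quad W_0\begin{bmatrix}1\\-Z(0+)\end{bmatrix}
\]
are linearly independent. This applies, for instance, to every measurable $T$ if $\rho=1/T$.

In contrast, let $T=1$ and $\rho(\zeta)=2+\sum_{k\ge1}2^{-k}\cos(2^k\zeta)$. This Weierstrass function is H\"older continuous of every order below one. It is nowhere differentiable, so it has bounded variation on no interval. By Theorem \ref{thm2}, no choice of $W_0$ and $W_1$ gives a $C_0$-semigroup on $X_1$.
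\end{example}

\begin{example}\label{ex2}
The Timoshenko beam has $\cH=\diag(K,1/\rho,EI,1/I_\rho)$. The matrix $P_1$ consists of two copies of the matrix in Example \ref{ex1}, and $P_0$ couples the two blocks. The speeds are separated in the sense of Definition \ref{sep} for all measurable coefficients, even if $\sqrt{K/\rho}$ and $\sqrt{EI/I_\rho}$ cross. A BV eigenbasis exists if and only if the two products $K\rho$ and $EI\,I_\rho$ agree a.e.\ with functions of bounded variation. In the same way, the condition for a finite network of strings or transmission lines is bounded variation of the impedance on every edge.
\end{example}

\begin{example}\label{ex3}
Let $J_1,J_2,\dots$ be disjoint closed intervals in $(0,\frac12)$, ordered from left to right and accumulating at $\frac12$. Choose real $g,h\in C^\infty[0,1]$ with $|g'|,|h'|\le1$. Here $g$ is a sum of nonzero bumps on the odd-numbered intervals, and $h$ is such a sum on the even-numbered ones. Put
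\[
\sigma_1=\begin{bmatrix}0&1\\1&0\end{bmatrix},\qquad\sigma_3=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\qquad P_1=-I,\qquad\cH^{-1}=B=2I+g'\sigma_1+h'\sigma_3.
\]
Take $P_0=0$ and the boundary condition $v(0)=0$, which gives a contraction semigroup on the energy space. The spectral projections of $\sigma_1$ and $\sigma_3$ do not commute, and they alternate infinitely often. By Proposition \ref{comm}, there is no BV eigenbasis near $\frac12$.

Since $gh'=0$,
\[
\Phi(s;\zeta,0)=e^{-2s\zeta}e^{-sg(\zeta)\sigma_1}e^{-sh(\zeta)\sigma_3}=\sum_{j=1}^4C_je^{-st_j(\zeta)},
\]
where the $C_j$ are constant and the four functions $t_j=2\zeta\pm g\pm h$ satisfy $1\le t_j'\le3$. The resolvent is
\[
\big((s-\cA)^{-1}f\big)(\zeta)=\sum_{j,l}C_jC_l^*\int_0^\zeta e^{-s(t_j(\zeta)-t_l(\xi))}B(\xi)f(\xi)\,d\xi.
\]
Inverting the Laplace transform gives
\[
(e^{t\cA}f)(\zeta)=\sum_{j,l}C_jC_l^*\,\frac{B(\xi_{jl})f(\xi_{jl})}{t_l'(\xi_{jl})},\qquad t_l(\xi_{jl})=t_j(\zeta)-t,
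\]
where a term is omitted if there is no such $\xi_{jl}$ in $(0,\zeta)$. These operators are uniformly bounded on $X_1$. Since $X_2$ is dense in $X_1$, they form a $C_0$-semigroup there, with generator $\cA$. So crossing speeds within a block allow generation on $X_1$ without bounded variation. By Theorem \ref{thm1}, this semigroup is not quasi-contractive in any pointwise norm on $X_1$, although $\cH$ is smooth.
\end{example}

\end{document}
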